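\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{{\mathbf E}}
\newcommand{\D}{{\mathbf D}}
\renewcommand{\d}{\partial}
\newcommand{\dbar}{\bar\partial}
\newcommand{\sqrtn}{\sqrt N}
\newcommand{\szego}{Szeg\"o }
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\ccal}{\mathcal C}
\newcommand{\dcal}{\mathcal D}
\newcommand{\fcal}{\mathcal F}
\newcommand{\hcal}{\mathcal H}
\newcommand{\lcal}{\mathcal L}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\renewcommand{\phi}{\varphi}

\newtheorem{theo}{{\sc Theorem}}[section]
\newtheorem{lem}[theo]{{\sc Lemma}}
\newtheorem{prop}[theo]{{\sc Proposition}}
\newtheorem{cor}[theo]{{\sc Corollary}}
\newenvironment{rem}{\medskip\noindent{\it Remark:\/} }{\medskip}

\title[Random almost holomorphic sections without a parametrix]
{Random almost holomorphic sections on symplectic manifolds
without a parametrix}
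\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shiffman and Zelditch proved two theorems about random elements of the
Boutet de Monvel--Guillemin spaces $H^0_J(M,L^N)$ over a compact symplectic
manifold. Almost every sequence of $\lcal^2$-normalized sections is
asymptotically holomorphic up to a factor $\sqrt{\log N}$, and the joint
distribution of the 1-jets at $n$ points has a universal scaling limit. We
give a short proof of both theorems which uses no parametrix, stationary
phase or asymptotic expansion of the \szego kernel. G{\aa}rding's inequality
shows that the sections satisfy Donaldson's estimates in the $\lcal^2$ norm.
A dimension count turns these estimates into a H\"ormander inequality, and
the scaling limit then follows by compactness.
\end{abstract}

\maketitle

\section*{Introduction}

The subject of this note is the behavior of random sections of high powers
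of a pre-quantum line bundle. Let $(M,\om)$ be a compact symplectic manifold
of dimension $2m$, with a compatible almost complex structure $J$, metric
$g=\om(\cdot,J\cdot)$ and volume form $dV=\om^m/m!$. Let $L\to M$ be a
hermitian line bundle with a metric connection $\nabla=\d+\dbar$ whose
curvature satisfies $\frac i2\Theta_L=\om$. When $J$ is not integrable, $L^N$
usually has no holomorphic sections. Boutet de Monvel and Guillemin \cite{BG}
replace them by finite-dimensional spaces $H_N=H^0_J(M,L^N)$ of {\it almost
holomorphic sections}, recalled in \S\ref{s-BG}. We write $d_N=\dim H_N$, and
let $\nu_N$ be the Haar probability measure on the $\lcal^2$ unit sphere
$SH_N$. The finitely many $N$ with $d_N=0$ are ignored.

We reprove the two main results of Shiffman and Zelditch
\cite[Theorems 0.1 and 0.2]{SZ1}. The first says that a typical sequence of
sections satisfies Donaldson's bounds \cite{Do}, up to a logarithm.

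\begin{theo}\label{sup}
For $\prod_N\nu_N$-almost every sequence $s_N\in SH_N$ and every $k\ge0$,
$$\|\nabla^ks_N\|_\infty+\|\nabla^k\dbar s_N\|_\infty
=O\big(N^{k/2}\sqrt{\log N}\big).$$
\end{theo}

The second is local. Fix $P_0\in M$ and complex coordinates $z_1,\dots,z_m$
centered at $P_0$ in which $\om$ and $g$ are Euclidean at $P_0$. Let $e$ be
a unit frame for $L$ near $P_0$ with
\begin{equation}\label{frame}
\nabla e=\beta\otimes e,\qquad
\beta=\tfrac12\sum_q(z_q\,d\bar z_q-\bar z_q\,dz_q)+O(|z|^2).
\end{equation}
Parallel transport along rays gives such a frame, and so does normalizing
any `preferred frame' of \cite[\S1.2]{SZ1}. For a section $s$ of $L^N$, write
$$s=x\,e^{\otimes N},\qquad
N^{-1/2}\nabla s=\sum_{q=1}^m(\xi_q\,dz_q+\xi_{m+q}\,d\bar z_q)\otimes
e^{\otimes N}.$$
We denote by $\D^N_{(z^1,\dots,z^n)}$ the joint distribution under $\nu_N$ of
the values $x^p,\xi^p_q$ of these coefficients at the points $z^p$,
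$1\le p\le n$. Let $G$ be the centered complex Gaussian entire function on
$\C^m$ with $\E\,G(u)\overline{G(v)}=e^{u\cdot\bar v}$.

\begin{theo}\label{jpd}
For all $z^1,\dots,z^n\in\C^m$, we have the weak convergence
$$\D^N_{(z^1/\sqrtn,\dots,z^n/\sqrtn)}\longrightarrow
\D^\infty_{(z^1,\dots,z^n)},$$
where $\D^\infty_{(z^1,\dots,z^n)}$ is the joint distribution of
$$x^p=\frac{e^{-|z^p|^2/2}}{\sqrt{\vol M}}\,G(z^p),\quad
\xi^p_q=\frac{e^{-|z^p|^2/2}}{\sqrt{\vol M}}
\Big(\frac{\d G}{\d u_q}-\bar u_qG\Big)(z^p),\quad \xi^p_{m+q}=0$$
for $1\le p\le n$, $1\le q\le m$. Thus the limit is Gaussian, is supported on
the holomorphic 1-jets, and is universal apart from the normalization by the
volume.
\end{theo}

In \cite{SZ1} and its published versions \cite{SZ2,SZ3}, the projector onto
$\bigoplus H_N$ is written as an oscillatory integral with a complex phase.
Stationary phase then gives a complete near-diagonal expansion of its Fourier
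components, from which the theorems are derived. We show that both theorems
follow from two much coarser properties:
\begin{gather}
\|\nabla^ks\|+\|\nabla^k\dbar s\|\le C_kN^{k/2}\|s\|
\qquad(s\in H_N,\ k\ge0),\tag{A}\label{A}\\
d_N=\int_Me^{Nc_1(L)}\operatorname{Td}(M,J)\qquad(N\gg0).\tag{B}\label{B}
\end{gather}
Here and below $\|\cdot\|$ is the $\lcal^2$ norm. Property \eqref{B} is the
Riemann--Roch formula of \cite{BG}. We prove \eqref{A} by commuting vector
fields through the equation that defines $H_N$. Since \eqref{A} is global,
the nonlocal nature of that equation causes no difficulty. Once \eqref{A} is
proved the equation is not used again, so the theorems hold for any spaces of
smooth sections satisfying \eqref{A} and \eqref{B}.

The main point is that \eqref{A} places $H_N$ close to the kernel of the
Dirac operator $\dbar+\dbar^*$, while \eqref{B} says that the two spaces have
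the same dimension. Hence every nearly holomorphic section is close to $H_N$.
This is enough to identify the scaling limit of the \szego kernel.

Besides the results of \cite{BG} stated in Theorem \ref{BG}, we quote the
basic pseudodifferential calculus, the sharp G{\aa}rding inequality, and the
index formula for the Dirac operator. No result of \cite{SZ1,SZ2,SZ3} is
used. We obtain only the leading term of the kernel expansion, which is all
that the two theorems require. On the other hand, we use \eqref{B} exactly,
whereas \cite{SZ1} needs only its leading term.

Several of the steps have precedents. The spectral gap of
Lemma \ref{gap} is known from work of Borthwick--Uribe \cite{BU} and
Ma--Marinescu \cite{MM1}; we include a proof. Those papers also compare the
kernel of the Dirac operator with the low eigenspaces of a Bochner Laplacian,
and Proposition \ref{horm} adapts that comparison. Correcting concentrated
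sections by an $\lcal^2$ estimate goes back to Tian \cite{Ti}. On complex
manifolds, Bergman kernels were studied by rescaling in Berman \cite{Be}, and
the compactness argument of \S\ref{s-limit} is close to that of Chiang
\cite{Chi}. Other routes to the symplectic scaling limit, each through a
complete expansion, are due to Dai--Liu--Ma \cite{DLM}, Ma--Marinescu
\cite{MM2} and Charles \cite{Cha}. Finally, \S\ref{s-sup} is an integrated
form of the covering argument of \cite[\S4]{SZ1}; compare Burq--Lebeau
\cite{BL}. What we add is the direct proof of \eqref{A} and the reduction of
both theorems to \eqref{A} and \eqref{B}.

\section*{Guide for the reader}

Section \ref{s-circle} fixes notation and states what we take from \cite{BG}.
Section \ref{s-est} proves \eqref{A} and its pointwise form, and
\S\ref{s-scaling} finds the scaling limit of the \szego kernel. Theorems
\ref{sup} and \ref{jpd} are proved in \S\ref{s-sup} and \S\ref{s-jpd}. The
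logical order is
$$\begin{array}{ccccccc}
\S\ref{s-circle}&\Longrightarrow&\S\ref{s-est}&\Longrightarrow&
\S\ref{s-scaling}&\Longrightarrow&\S\ref{s-jpd}\\
&&\Downarrow\\
&&\S\ref{s-sup}
\end{array}$$
Constants $C,c>0$ may change from line to line. They may depend on the number
of derivatives taken, but never on $N$ or on the section being estimated.

\section{Almost holomorphic sections and the circle bundle}\label{s-circle}

\subsection{Horizontal derivatives}

Let $\pi:X\to M$ be the unit circle bundle of $L^*$, with connection form
$\alpha$ and generator $\d_\theta$ of the circle action. We identify smooth
sections of $L^N$ isometrically with the space $\ccal^\infty_N$ of smooth
functions on $X$ satisfying $\d_\theta f=iNf$. The covariant derivative along
a vector field on $M$ becomes differentiation along its horizontal lift,
which we denote by the same letter. The operator $\dbar$ becomes an operator
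$\dbar_b$ on $X$. We form $\nabla^k$ with the Levi-Civita connection on
$T^*M$; another choice adds only terms with fewer derivatives and does not
affect our estimates.

Choose real vector fields $V_1,\dots,V_r$ on $M$ such that
$\sum_a\eta(V_a)^2=|\eta|^2$ for all $\eta\in T^*M$. They are obtained by
multiplying local orthonormal frames by cutoffs whose squares sum to 1. Let
$W_a=\frac12(V_a+iJV_a)$, so that $(\dbar_bf)(V_a)=W_af$. We write $V^I$ for
a product of $|I|$ of the $V_a$. These operators preserve $\ccal^\infty_N$.

Let $\Psi^\mu$ be the classical pseudodifferential operators of order $\mu$
on $X$, and $\|\cdot\|_{(t)}$ the Sobolev norms on $X$. The $V_a$ and
$\d_\theta$ span $TX$, and $f=\d_\theta f/iN$ for $f\in\ccal^\infty_N$. Hence
\begin{equation}\label{sob}
\|f\|_{(1)}\le C\Big(N\|f\|+\sum_a\|V_af\|\Big),\qquad
\|f\|_{(-1)}\le\frac CN\|f\|\qquad(f\in\ccal^\infty_N).
\end{equation}
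Since $[V_a,\Psi^\mu]\subset\Psi^\mu$, every $P\in\Psi^\mu$ satisfies
\begin{equation}\label{comm}
V^IP=PV^I+\sum_{|I'|<|I|}P_{I'}V^{I'},\qquad P_{I'}\in\Psi^\mu.
\end{equation}

\subsection{The spaces $H^0_J(M,L^N)$}\label{s-BG}

Write covectors on $X$ as $\tau\alpha+\pi^*\eta$, and let
$\Sigma=\{\eta=0,\ \tau>0\}$. The following is the part of the construction
of Boutet de Monvel and Guillemin that we need. See \cite[Lemmas 14.11 and
14.14, and Appendix, Theorem 5.9]{BG}; these results are recalled in
\cite[\S1.3]{SZ1}.

\begin{theo}[\cite{BG}]\label{BG}
There is an $S^1$-invariant classical first order pseudodifferential operator
$\bar D_0$, from functions on $X$ to horizontal $(0,1)$-forms, with the
following properties.
\begin{enumerate}
\item[i)] The difference of the principal symbols of $\bar D_0$ and $\dbar_b$
vanishes to second order on $\Sigma$.
\item[ii)] The orthogonal projector $\Pi$ onto
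$\hcal^2=\ker\bar D_0\cap\lcal^2(X)$ is microsupported on the diagonal of
$\Sigma$. In particular, $S\Pi$ is smoothing if $S$ is a pseudodifferential
operator whose full symbol vanishes on a conic neighborhood of $\Sigma$.
\item[iii)] The $N$-th Fourier component of $\hcal^2$ is a finite-dimensional
subspace of $\ccal^\infty_N$, and its dimension is given by \eqref{B}.
\end{enumerate}
\end{theo}

We fix any such $\bar D_0$. By definition, $H_N=H^0_J(M,L^N)$ is the space in
(iii). We denote the orthogonal projector onto it by $\Pi_N$. Since
$c_1(L)=[\om/\pi]$, formula \eqref{B} gives
\begin{equation}\label{dN}
d_N/N^m\longrightarrow\pi^{-m}\vol M.
\end{equation}

\section{Estimates for the derivatives}\label{s-est}

\subsection{An equation for almost CR functions}

We first rewrite $\bar D_0s=0$ as a small perturbation of $\dbar_bs=0$.

\begin{lem}\label{eqn}
There are $A_{abc}\in\Psi^{-1}$ and $B_a\in\Psi^0$ such that the operators
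\begin{equation}\label{P}
P_a=W_a-\sum_{b,c}A_{abc}V_bV_c-B_a
\end{equation}
annihilate $\hcal^2$ and satisfy
\begin{equation}\label{coerc}
\sum_a\|V_af\|\le C\Big(\sum_a\|P_af\|+\sqrtn\,\|f\|\Big)
\qquad(f\in\ccal^\infty_N).
\end{equation}
\end{lem}

\begin{proof}
The symbols of $V_a$ and $W_a$ are $i\eta(V_a)$ and $i\eta(W_a)$, whose
squared moduli sum to $|\eta|^2$ and $\frac12|\eta|^2$ respectively. Put
$D_af=(\bar D_0f)(V_a)$, and let $\rho_a$ be the principal symbol of
$W_a-D_a$. By Theorem \ref{BG}(i), $|\rho_a|\le C|\eta|^2/\tau$ for
$|\eta|\le\tau$. We can therefore choose a cutoff $\chi$, homogeneous of
degree 0, equal to 1 near $\Sigma$ and supported in $\{|\eta|\le\delta\tau\}$
with $\delta$ small, such that $\sum_a|\chi\rho_a|^2\le\frac18|\eta|^2$.

Taylor's formula in $\eta$, together with $\eta=\sum_b\eta(V_b)g(V_b,\cdot)$,
gives
$$\chi\rho_a=\sum_{b,c}\kappa_{abc}\cdot i\eta(V_b)\cdot i\eta(V_c),$$
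with $\kappa_{abc}$ smooth and homogeneous of degree $-1$. Let $A_{abc}$ have
principal symbol $\kappa_{abc}$. Let $S_a\in\Psi^1$ have principal symbol
$(1-\chi)\rho_a$ and full symbol vanishing near $\Sigma$. Then
$$W_a=D_a+\sum_{b,c}A_{abc}V_bV_c+S_a+B_a',\qquad B_a'\in\Psi^0.$$
By Theorem \ref{BG}(ii), $B_a:=B_a'+S_a\Pi$ lies in $\Psi^0$. With this
choice $P_a=D_a+S_a(1-\Pi)$, which vanishes on $\hcal^2$.

The principal symbol of $P_a$ is $i\eta(W_a)-\chi\rho_a$, and
$$\sum_a|i\eta(W_a)-\chi\rho_a|^2\ge
\big(\tfrac1{\sqrt2}-\tfrac1{\sqrt8}\big)^2|\eta|^2=\tfrac18|\eta|^2.$$
So the second order operator $T=\sum_a(P_a^*P_a-\frac18V_a^*V_a)$ has
nonnegative principal symbol. The sharp G{\aa}rding inequality
\cite[Theorem 18.1.14]{Ho} states that such an operator satisfies
$\operatorname{Re}\langle Tf,f\rangle\ge-C\|f\|_{(1/2)}^2$. Using
$\|f\|_{(1/2)}^2\le C\|f\|\,\|f\|_{(1)}$ and \eqref{sob}, we get
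$$\frac18\sum_a\|V_af\|^2\le\sum_a\|P_af\|^2
+C\|f\|\Big(N\|f\|+\sum_a\|V_af\|\Big).$$
Absorbing the last sum into the left side proves \eqref{coerc}.
\end{proof}

\subsection{The estimate
$\|\nabla^ks\|+\|\nabla^k\dbar s\|\le C_kN^{k/2}\|s\|$}

\begin{prop}\label{bern}
The spaces $H_N$ satisfy \eqref{A}.
\end{prop}

\begin{proof}
Let $s\in SH_N$. The components of $\nabla^ks$ and $\nabla^k\dbar s$ along
the $V_a$ are linear combinations of the functions $V^Is$, respectively
$V^IW_as$, with $|I|\le k$. The coefficients are smooth and independent of
$N$. So it suffices to prove
\begin{equation}\label{words}
\|V^Is\|\le CN^{|I|/2},\qquad\|V^IW_as\|\le CN^{|I|/2}.
\end{equation}

The first bound is trivial for $|I|=0$. Suppose it holds for all lengths up
to $k$, and let $|I|=k$. Since $P_as=0$, formulas \eqref{comm} and
\eqref{sob} give
$$\|P_aV^Is\|\le C\sum_{|I'|<k}\|V^{I'}s\|_{(1)}
\le C\big(N\cdot N^{(k-1)/2}+N^{k/2}\big)\le CN^{(k+1)/2}.$$
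Now \eqref{coerc} with $f=V^Is$ gives the first bound for length $k+1$.

For the second bound, apply $V^I$ to the equation
$W_as=\sum A_{abc}V_bV_cs+B_as$. For $|I|=k$, \eqref{comm} and \eqref{sob}
give
$$\|V^IW_as\|\le C\sum_{|I'|\le k+2}\|V^{I'}s\|_{(-1)}
+C\sum_{|I'|\le k}\|V^{I'}s\|\le CN^{k/2}.\qedhere$$
\end{proof}

\begin{cor}\label{point}
For $s\in SH_N$ and $k\ge0$,
$$\|\nabla^ks\|_\infty+\|\nabla^k\dbar s\|_\infty\le CN^{(m+k)/2}.$$
\end{cor}

\begin{proof}
A smooth function $h$ of compact support in ${\mathbb R}^{2m}$ satisfies
$|h|\le\int|\d_1\cdots\d_{2m}h|$. By a partition of unity,
$\|h\|_\infty\le C\sum_{j\le2m}\int_M|\nabla^jh|\,dV$ for smooth functions
$h$ on $M$. Take $h=|F|^2$, where $F$ is $\nabla^ks$ or $\nabla^k\dbar s$.
The connection is metric, so the Leibniz rule, Cauchy--Schwarz and \eqref{A}
give
$$\|F\|_\infty^2\le C\sum_{i+j\le2m}\|\nabla^iF\|\,\|\nabla^jF\|
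\le CN^{m+k}.\qedhere$$
\end{proof}

\section{The scaling limit of the \szego kernel}\label{s-scaling}

\subsection{A H\"ormander inequality}

On $L^N$-valued $(0,q)$-forms, let $\dbar$ be the $(0,q+1)$ part of the
covariant exterior derivative. The operator $\dcal=\dbar+\dbar^*$ is elliptic
and self-adjoint, and it exchanges forms of even and odd degree. Up to a
constant factor it has the symbol of the spin$^c$ Dirac operator. By the
Atiyah--Singer theorem \cite{AS}, its index from even to odd forms is the
right side of \eqref{B}.

\begin{lem}\label{gap}
For large $N$, every form $w$ of odd degree satisfies
$\|\dcal w\|\ge\sqrtn\,\|w\|$.
\end{lem}

\begin{proof}
Suppose first that $w$ is supported in a fixed compact subset of a patch with
a unitary frame $Z_1,\dots,Z_m$ of $T^{1,0}M$. Trivialize the forms by the
coframe dual to the $\bar Z_j$. Let $\ep_j$ be exterior multiplication by its
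$j$-th element, and let $T_j=\nabla_{\bar Z_j}$ act on the coefficients. Up
to an endomorphism independent of $N$, $\dcal$ equals
$\dcal_0=\sum_j(\ep_jT_j+\ep_j^*T_j^*)$.

Let $R$ stand for any linear combination of $1,T_j,T_j^*$ with smooth matrix
coefficients independent of $N$. Up to a function independent of $N$, $T_j^*$
equals $-\nabla_{Z_j}$. Moreover
$[\nabla_Y,\nabla_{Y'}]=\nabla_{[Y,Y']}-2iN\om(Y,Y')$, where
$\om(Z_j,Z_k)=0$ and $\om(Z_j,\bar Z_k)=i\delta_{jk}$. Hence
$$[T_j,T_k]=R,\qquad[T_j^*,T_k^*]=R,\qquad[T_j,T_k^*]=2N\delta_{jk}+R.$$
The last identity gives
$\|T_j^*w\|^2=\|T_jw\|^2+2N\|w\|^2+\langle Rw,w\rangle$. Summing over $j$ and
absorbing, we find that
$$\|Rw\|\le C\Big(\sum_j\|T_jw\|+\sqrtn\,\|w\|\Big)$$
for each $R$. The anticommutation relations of the $\ep_j,\ep_k^*$ give
$$\dcal_0^2=\sum_jT_j^*T_j+2N\sum_j\ep_j\ep_j^*+R.$$
The operator $\sum\ep_j\ep_j^*$ multiplies a form by its degree, which here
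is at least 1. Thus $\|\dcal_0w\|^2\ge(2N-C\sqrtn)\|w\|^2$, and so
$\|\dcal w\|\ge(\sqrt{2N}-C)\|w\|$.

For general $w$, apply this to the forms $\phi_lw$, where the $\phi_l$ are
finitely many cutoffs with $\sum\phi_l^2=1$. The commutators
$[\dcal,\phi_l]$ are bounded independently of $N$, so the same inequality
holds for $w$ with a larger $C$.
\end{proof}

\begin{prop}\label{horm}
For large $N$, every smooth section $f$ of $L^N$ satisfies
$$\|f-\Pi_Nf\|\le CN^{-1/2}\big(\|\dbar f\|+\|f\|\big).$$
\end{prop}

\begin{proof}
Let $E_N$ be the kernel of $\dcal$ on even forms, and $Q$ the orthogonal
projector onto $E_N$. By Lemma \ref{gap}, $\dcal$ has no kernel on odd forms.
So $\dim E_N$ is the index, and $\dim E_N=d_N$ by \eqref{B}.

If $w$ is an even eigenform of $\dcal^2$ with eigenvalue $\lambda>0$, then
$\dcal w$ is a nonzero odd one, so $\lambda\ge N$. A section $f$ is an even
form with $\dcal f=\dbar f$, and therefore
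\begin{equation}\label{Q}
\|f-Qf\|\le N^{-1/2}\|\dbar f\|.
\end{equation}
For $s\in H_N$, \eqref{Q} and \eqref{A} give $\|s-Qs\|\le CN^{-1/2}\|s\|$.
Hence $\|s\|\le2\|Qs\|$ for large $N$. Thus $Q:H_N\to E_N$ is injective, and
it is onto because the dimensions agree.

Given $f$, choose $s\in H_N$ with $Qs=Qf$. Then $\|s\|\le2\|f\|$, and
$$\|f-\Pi_Nf\|\le\|f-s\|\le\|f-Qf\|+\|Qs-s\|
\le N^{-1/2}\big(\|\dbar f\|+2C\|f\|\big).\qedhere$$
\end{proof}

\subsection{Passage to the limit}\label{s-limit}

We use the coordinates and frame of \eqref{frame}. For
$s=x\,e^{\otimes N}$, put
$$s^\flat(u)=N^{-m/2}\,x(u/\sqrtn).$$
These functions are defined on balls which exhaust $\C^m$. In the variable
$u$, the measure $|s|^2dV$ becomes $|s^\flat|^2\varrho_N\,du$, where $du$ is
Lebesgue measure and $\varrho_N\to1$ locally uniformly. The operators
$N^{-1/2}\nabla_{\d/\d z_q}$ and $N^{-1/2}\nabla_{\d/\d\bar z_q}$ become
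first order operators $\nabla^N_q$ and $\nabla^N_{m+q}$. By \eqref{frame},
their coefficients converge in $\ccal^\infty_{\rm loc}$ to those of
$$\nabla^\infty_q=\frac\d{\d u_q}-\frac{\bar u_q}2,\qquad
\nabla^\infty_{m+q}=\frac\d{\d\bar u_q}+\frac{u_q}2\qquad(1\le q\le m).$$

The joint kernel of the $\nabla^\infty_{m+q}$ in $\lcal^2(\C^m)$ is the
Bargmann--Fock space $\fcal$, consisting of the square-integrable functions
$h(u)e^{-|u|^2/2}$ with $h$ entire. It has the orthonormal basis
$(\pi^m\gamma!)^{-1/2}u^\gamma e^{-|u|^2/2}$, $\gamma\in{\mathbb N}^m$. So
the orthogonal projector onto $\fcal$ has the kernel
$$K_\infty(u,v)=\pi^{-m}e^{u\cdot\bar v-\frac12(|u|^2+|v|^2)}.$$
If $S_1,\dots,S_{d_N}$ is an orthonormal basis of $H_N$, the rescaled \szego
kernel is
$$K_N(u,v)=\sum_jS_j^\flat(u)\overline{S_j^\flat(v)}
=N^{-m}\Pi_N\Big(\frac u{\sqrtn},\frac v{\sqrtn}\Big).$$

\begin{theo}\label{scaling}
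$K_N\to K_\infty$ in $\ccal^\infty_{\rm loc}(\C^m\times\C^m)$.
\end{theo}

\begin{proof}
Let $s\in SH_N$. By Corollary \ref{point}, any product of the operators
$\nabla^N_q$, $1\le q\le2m$, applied to $s^\flat$ is bounded on compact sets,
uniformly in $s$ and $N$. By induction on the order, so is every ordinary
derivative of $s^\flat$. Since $\d/\d\bar z_q$ is of type $(0,1)$ up to an
error $O(|z|)$, the same corollary gives
$\nabla^N_{m+q}s^\flat=O(N^{-1/2})$ on compact sets.

A linear functional $\ell$ on $H_N$ satisfies
$\sum_j|\ell(S_j)|^2=\|\ell\|^2$. By Cauchy--Schwarz, it follows that all
derivatives of $K_N$ are locally bounded, and that
$\nabla^N_{m+q}K_N\to0$ in the variable $u$. By Arzel\`a--Ascoli, it suffices
to show that any $\ccal^\infty_{\rm loc}$ limit $K$ of a subsequence equals
$K_\infty$. Such a limit satisfies
\begin{equation}\label{K}
K(v,u)=\overline{K(u,v)},\qquad\nabla^\infty_{m+q}K(\cdot,v)=0
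\quad(1\le q\le m).
\end{equation}

Given $\phi\in\ccal_c^\infty(\C^m)$, let $f_N$ be the section of $L^N$
supported in the chart with $f_N^\flat=\phi$. Then
$$\|f_N\|\to\|\phi\|,\qquad
N^{-1}\|\dbar f_N\|^2\to2\sum_{q=1}^m\|\nabla^\infty_{m+q}\phi\|^2,$$
and along the subsequence, locally uniformly,
$$(\Pi_Nf_N)^\flat(u)=\int K_N(u,v)\phi(v)\varrho_N(v)\,dv\longrightarrow
\int K(u,v)\phi(v)\,dv=:K\phi(u).$$
Applying Fatou's lemma to $\|\Pi_Nf_N\|\le\|f_N\|$ and to Proposition
\ref{horm}, we obtain
\begin{equation}\label{lim}
\|K\phi\|\le\|\phi\|,\qquad
\|\phi-K\phi\|\le C\sum_{q=1}^m\|\nabla^\infty_{m+q}\phi\|.
\end{equation}
By \eqref{K} and the first inequality, $K$ extends to a bounded self-adjoint
operator on $\lcal^2(\C^m)$ with range in $\fcal$.

Now let $f\in\fcal$. Take $\phi=\chi(\cdot/t)f$, where
$\chi\in\ccal_c^\infty(\C^m)$ equals 1 near 0. As $t\to\infty$, we have
$\phi\to f$ in $\lcal^2$ and $\|\nabla^\infty_{m+q}\phi\|\le C\|f\|/t\to0$.
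The second inequality in \eqref{lim} gives $Kf=f$. A self-adjoint operator
which has range in $\fcal$ and fixes $\fcal$ is the orthogonal projector onto
$\fcal$. Hence $K=K_\infty$.
\end{proof}

\begin{rem}
The exact dimension matters. The sections in $H_N$ that vanish at $P_0$ form
a subspace of codimension at most one. This subspace satisfies \eqref{A} and
\eqref{dN}, but its kernel vanishes at $(P_0,P_0)$.
\end{rem}

\section{The almost sure sup-norm estimates}\label{s-sup}

We now prove Theorem \ref{sup}. Fix $k$. For $s\in SH_N$, let $F_s$ be either
$N^{-k/2}\nabla^ks$ or $N^{-k/2}\nabla^k\dbar s$. By Corollary \ref{point}
and \eqref{dN},
\begin{equation}\label{F}
|F_s|^2\le Cd_N,\qquad|\nabla F_s|\le CN^{(m+1)/2}.
\end{equation}

If $\ell$ is a linear functional of norm 1 on $\C^d$, its moments on the unit
sphere are
$$\E|\ell|^{2j}=\frac{j!}{d(d+1)\cdots(d+j-1)}\le\frac{j!}{d^j}.$$
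Summing the exponential series gives $\E\,e^{d|\ell|^2/2}\le2$. For $P\in M$,
let $\ell_1(s),\dots,\ell_\mu(s)$ be the components of $F_s(P)$ in an
orthonormal basis; their number $\mu$ is independent of $N$. By \eqref{F},
$\|\ell_i\|^2\le Cd_N$, so $\E\,e^{|\ell_i|^2/2C}\le2$. With $c=1/(2C\mu)$,
convexity of the exponential yields $\E\,e^{c|F_s(P)|^2}\le2$ for all $P$.

We integrate over $M$ and apply Markov's inequality:
$$\nu_N\Big\{s:\int_Me^{c|F_s|^2}dV>N^2\Big\}\le\frac{2\vol M}{N^2}.$$
By the Borel--Cantelli lemma, almost every sequence $\{s_N\}$ satisfies
$\int_Me^{c|F_{s_N}|^2}dV\le N^2$ for all large $N$.

By \eqref{F}, $|F_s|\ge\|F_s\|_\infty-1$ on a ball of radius
$C^{-1}N^{-(m+1)/2}$ about a maximum point of $|F_s|$. This ball has volume
at least $c'N^{-m(m+1)}$. Therefore, almost surely, for all large $N$,
$$c\,\big(\|F_{s_N}\|_\infty-1\big)_+^2\le(m^2+m+2)\log N-\log c'.$$
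Since there are only countably many $k$, Theorem \ref{sup} follows.\qed

\section{The distribution of the 1-jets}\label{s-jpd}

We finish by proving Theorem \ref{jpd}. Put $\nabla^N_0=\nabla^\infty_0=1$.
The random variables $x^p,\xi^p_q$ at the points $z^p/\sqrtn$ are the
components of the linear map
$$\mathcal J_N(s)=\big(N^{m/2}\,\nabla^N_qs^\flat(z^p)\big)
_{1\le p\le n,\ 0\le q\le2m}.$$
Let $\tilde s=\sum c_jS_j$, where the $c_j$ are independent centered complex
Gaussians with $\E|c_j|^2=1/d_N$. Then $\tilde s/\|\tilde s\|$ has
distribution $\nu_N$. Also $\|\tilde s\|^2$ has mean 1 and variance $1/d_N$,
so $\|\tilde s\|\to1$ in probability. By Slutsky's lemma, it suffices to find
the limit distribution of $\mathcal J_N(\tilde s)$.

This vector is a centered complex Gaussian. Let the operators without a bar
act on $u$, and the conjugated ones on $v$. By Theorem \ref{scaling} and
\eqref{dN}, its covariances satisfy
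$$\frac{N^m}{d_N}\,\nabla^N_q\,\overline{\nabla^N_{q'}}\,K_N(z^p,z^{p'})
\longrightarrow
\frac{\pi^m}{\vol M}\,\nabla^\infty_q\,\overline{\nabla^\infty_{q'}}\,
K_\infty(z^p,z^{p'}).$$
The right side is the covariance matrix of the variables
$\nabla^\infty_q\Gamma(z^p)$, where
$$\Gamma(u)=(\vol M)^{-1/2}e^{-|u|^2/2}G(u).$$
These are exactly the variables listed in Theorem \ref{jpd}. The
characteristic function of a centered Gaussian, degenerate or not, depends
continuously on its covariance. So $\mathcal J_N(\tilde s)$ converges in
distribution to $\D^\infty_{(z^1,\dots,z^n)}$.\qed

\begin{rem}
The statement for $\tilde s$ is the Gaussian version of the theorem
\cite[Theorem 5.4]{SZ1}. For $1\le q,q'\le m$, the limit covariances of the
pairs $(x^p,x^{p'})$, $(x^p,\xi^{p'}_{q'})$ and $(\xi^p_q,\xi^{p'}_{q'})$ are
$\frac{m!}{c_1(L)^m}K_\infty(z^p,z^{p'})$ times
$$1,\qquad z^p_{q'}-z^{p'}_{q'},\qquad
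\delta_{qq'}+(\bar z^{p'}_q-\bar z^p_q)(z^p_{q'}-z^{p'}_{q'}),$$
respectively. This is the matrix given in \cite[\S1]{SZ3}, which agrees with
the one found in the holomorphic case in \cite{BSZ}.
\end{rem}

\end{document}
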